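\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CE}{{\cal E}}
\newcommand{\CF}{{\cal F}}
\newcommand{\Vir}{{\rm Vir}}
\newcommand{\one}{{\bf 1}}
\newcommand{\pr}{\par\vspace{2mm}\noindent[{\bf Proof}]\qquad}
\newcommand{\prend}{\hfill\rule[-2pt]{3pt}{6pt}\par\vspace{3mm}}
\newcommand{\st}[1]{\par\vspace{3mm}\noindent{\bf #1}\quad}

\begin{document}
\title{Primary Gaps and Strong Generators of\\ Vertex Operator Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $V$ be a simple vertex operator algebra of CFT type, strongly generated by its conformal vector and $N$ other homogeneous vectors, and let $s$ be the first weight at which $V$ differs from its Virasoro subalgebra. We prove that $s\le 10N+34$, unless the central charge lies in a finite set depending only on $s$.
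\end{abstract}

\section{Introduction}
A basic question about a vertex operator algebra (VOA) is how far one must look to find a field outside its Virasoro subalgebra. At special central charges there is no bound: the singlet algebra of central charge $1-6(p-1)^2/p$ has one further generator, of weight $2p-1$ \cite{A}. We study VOAs which exist for infinitely many central charges. These are called generic.

Such algebras were studied for given generators of small weight through crossing symmetry \cite{Bou,Bow} and through Jacobi identities \cite{Bl,KW}. Bowcock and Watts \cite{BW} related families having a reductive classical limit to Lie algebras. Among the resulting examples, the principal $W$-algebra of $E_8$ has its first new field at weight $8$. Antunes, Gon\c{c}alves and Lage obtained bounds for specified generator content, and conjectured that $8$ is the maximum for generic algebras (see \cite[\S1]{YH}). Yu and Hao \cite{YH} then constructed generic algebras whose first new field has any prescribed weight $s\ge9$. Their examples need infinitely many strong generators, and they left the strongly finitely generated case open.

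We will show that in this case there is a cutoff which is linear in the number of generators. We assume neither free generation, nor unitarity, nor the existence of a classical limit. This does not give the conjectured constant $8$, which we reach only in the special case of \S5.

Let $(a)_i=a(a+1)\cdots(a+i-1)$ and
$$k_h(x)=\sum_{i\ge0}\frac{(h)_i^2}{i!\,(2h)_i}\,x^{h+i}.$$
Let $\CE_s$ be the space of rational functions $F(x)$, with poles only at $1$ and $\infty$, such that
$$F(x)=F\Big(\frac{x}{x-1}\Big)=\Big(\frac{x}{1-x}\Big)^{2s}F(1-x)=x^{2s}F\Big(\frac1x\Big).\eqno{(1.1)}$$

\st{Definition 1}{\it
(i) Let $V=\oplus_{n\ge0}V_n$ be a VOA with $V_0=\C\one$ (that is, of CFT type), and let $\Vir$ be the subalgebra generated by the conformal vector $\omega$. If $V\ne\Vir$, the ``gap'' of $V$ is the least $s$ with $V_s\ne\Vir_s$.

(ii) Let $s\ge3$. A set $S$ of even integers in $[s,2s-2]$ is ``$s$-admissible'' if there are $F\in\CE_s$ and complex numbers $p_2$, $p_h$ $(h\in S)$, not all zero, such that}
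$$F\equiv p_2k_2+\sum_{h\in S}p_hk_h \pmod{x^{2s}}.\eqno{(1.2)}$$

The central point is that an admissible set cannot be small.

\st{Key Theorem}{\it If $S$ is $s$-admissible, then $s\le 10|S|+34$.}\\

The proof counts sign changes. The expansion of $F$ at $x=0$ allows only about $|S|$ of them, while the symmetry of $F$ at $x=1$ forces about $s/10$. We compare the two counts by total positivity. The use of total positivity for conformal blocks goes back at least to \cite{AHS}, where it was applied to unitary theories. Here the $p_h$ have arbitrary signs.

\st{Main Theorem}{\it
For each $s\ge3$ there is a finite set $Z_s$ of algebraic numbers with the following property. Let $V$ be a simple VOA of CFT type with gap $s$ and central charge $c\notin Z_s$. Then every homogeneous strong generating set of $V$ contains vectors of at least $(s-34)/10$ different even weights in $[s,2s-2]$.}\\

The following is an immediate consequence.

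\st{Corollary 2}{\it
Suppose that for infinitely many $c$, or for one transcendental $c$, there is a simple VOA of CFT type with central charge $c$ and gap $s$ which is strongly generated by $\omega$ and $N$ other homogeneous vectors. Then $s\le10N+34$.}

\section{Proof of Key Theorem}
We fix a relation (1.2). Taking real or imaginary parts of all coefficients, we may assume that it is real. Set
$$v=\frac{x^2}{x-1},\qquad \xi=\frac{x}{1-x}.$$
The rational functions invariant under $x\mapsto x/(x-1)$ form the field $\C(v)$, and the poles of $v$ are $1$ and $\infty$. Hence $F=\sum_m b_mv^m$ is a polynomial in $v$. The quadratic transformation of the hypergeometric series gives
$$k_{2n}(x)=(-v)^n\sum_{i\ge0}\frac{(n)_i^2}{4^i\,i!\,(2n+\frac12)_i}\,v^i.\eqno{(2.1)}$$
In particular $k_{2n}(x)=k_{2n}(x/(x-1))$.

Let $2n_1<\cdots<2n_r$ be the indices in (1.2) with nonzero coefficient, so that $r\le|S|+1$. By (1.1), $F$ has a pole of order $2s-2n_1$ at $x=1$. This is its degree in $v$, and its order at $v=0$ is $n_1$. Therefore
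$$n_1\le 2s/3.\eqno{(2.2)}$$

\st{Lemma 3}{\it
There are no integers $n_1\le m_0<\cdots<m_r\le s-1$ and sign $\epsilon$ such that $\epsilon(-1)^ib_{m_i}\ge0$ for all $i$.}

\pr
Put $\gamma(m,n)=1/\big((m-n)!\,\Gamma(m+n+\frac12)\big)$ for $m\ge n$, and $\gamma(m,n)=0$ for $m<n$. By (1.2) and (2.1), for $1\le m\le s-1$ the number $b_m$ is $4^{-m}\Gamma(m)^2$ times
$$B(m)=\sum_{i=1}^r a_i\gamma(m,n_i),$$
where the $a_i$ are nonzero constants. We prove the assertion for all sums of this form by induction on $r$. The case $r=1$ is clear.

Let $r>1$ and suppose that such $m_i$ exist. The ratio $\beta(m)=B(m)/\gamma(m,n_1)$ equals $a_1\neq0$ for $n_1\le m<n_2$. Hence $m_1\ge n_2$, and we may assume $m_0\ge n_2-1$. With $\lambda_m=m(m-\frac12)$ we have $\gamma(m-1,n)=(\lambda_m-\lambda_n)\gamma(m,n)$. For $m>n_1$ this gives
$$\beta(m)-\beta(m-1)=\frac{B'(m)}{\gamma(m-1,n_1)},\qquad
B'(m)=\sum_{i=2}^r a_i(\lambda_{n_i}-\lambda_{n_1})\gamma(m,n_i).$$
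Since $\epsilon(-1)^i(\beta(m_i)-\beta(m_{i-1}))\ge0$, each interval $(m_{i-1},m_i]$ contains an integer $m_i'$ with $\epsilon(-1)^iB'(m_i')\ge0$. These $r$ integers are at least $n_2$, contrary to the induction hypothesis.
\prend

We next expand at $x=1$, where $z=1/v$ is a local coordinate. Write
$$T(x)=\xi^{2s}k_2(1-x)=\sum_m t_mv^m,\qquad E=F-p_2T=\sum_m e_mv^m.$$
By (1.1), $E=\xi^{2s}\big(F(1-x)-p_2k_2(1-x)\big)$. Since $S\subseteq[s,2s-2]$, we have $e_m=0$ for $m>s$.

\st{Lemma 4}{\it
(i) For every odd integer $\nu\le s$,
$$\sum_{m=\nu}^{s}e_m\,(3m-2s)\,\frac{\Gamma(m+\frac\nu2-s)}{(m-\nu)!}=0.\eqno{(2.3)}$$
(ii) For $1\le j\le s-1$ we have $t_{s-j}=(-1)^{s-j+1}\tau_j$, where}
$$\tau_j=12\,\big(s^2+s-(3s+2)j\big)\,\frac{(2j-1)!\,(s-j-1)!}{(s+j+1)!}.\eqno{(2.4)}$$

\pr
(i) Since $k_2(1-x)=k_2(1-1/x)$, we have $T(1/x)=x^{-2s}T(x)$, and so $E(1/x)=x^{-2s}E(x)$. The involution $x\mapsto1/x$ sends $z$ to $-x^3z$ and $1-z$ to $x^2(1-z)$. Thus it fixes $(1-z)^sE$ and changes the sign of the local coordinate $\eta=z(1-z)^{-3/2}$. For odd $\nu$, the coefficient of $\eta^{-\nu}$ in $(1-z)^sE$ therefore vanishes.

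We compute this coefficient as a residue, using
$$\frac{d\eta}{\eta}=\frac{1+z/2}{1-z}\,\frac{dz}{z}.$$
The term $v^m$ contributes the coefficient of $z^{m-\nu}$ in $(1+z/2)(1-z)^{s-3\nu/2-1}$. This is zero for $m<\nu$, and otherwise equals
$$\frac{(3m-2s)\,\Gamma(m+\frac\nu2-s)}{2\,\Gamma(\frac{3\nu}2-s+1)\,(m-\nu)!}.$$

(ii) Put $u=-v=\xi^2/(1+\xi)$ and $m=s-j$. Euler's integral gives
$$k_2(1-x)=k_2(-1/\xi)=6\int_0^1\frac{t(1-t)}{(\xi+t)^2}\,dt.$$
Moreover $\xi^{2s}u^{-m-1}du=g(\xi)\,d\xi$, where $g(\xi)=\xi^{2j-1}(1+\xi)^{m-1}(\xi+2)$ is a polynomial. We integrate over a large circle in the $\xi$-plane, and then by parts in $t$:
$$(-1)^mt_m=6\int_0^1t(1-t)g'(-t)\,dt
=-6\int_0^1(2-5t+2t^2)\,t^{2j-1}(1-t)^{m-1}dt.$$
The three beta integrals add up to $-\tau_j$.
\prend

From now on in this section we assume $s\ge35$, since otherwise there is nothing to prove. Choose $K\in\{\lfloor s/5\rfloor-1,\lfloor s/5\rfloor\}$ so that $s-K$ is odd, and set
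$$\alpha=\frac{s-K}{2},\qquad \rho_j=(s-3j)\,\Gamma(\alpha-j)\,j!\quad(0\le j\le K).$$
Then $\alpha\ge2K$ and $\rho_j>0$. Put $y_j=\rho_j\tau_j$ for $1\le j\le K$. For any sequence, write $Dy_j=y_j-y_{j+1}$.

\st{Lemma 5}{\it
If $y_0$ is chosen large enough, then $D^ly_j>0$ for all $j,l\ge0$ with $j+l\le K$.}

\pr
The coefficient of $y_0$ in $D^ly_0$ is $1$, so it is enough to treat $j\ge1$. Call a sequence $(a_j)_{1\le j\le K}$ good if it is positive and $D^la_j\ge0$ whenever $j+l\le K$. The Leibniz rule
$$D^l(aa')_j=\sum_{i=0}^l\binom li\,D^ia_j\,D^{l-i}a'_{j+i}$$
shows that a product of good sequences is good. The inequalities for the product are strict if they are strict for one factor.

By (2.4) and the duplication formula for $\Gamma(2j)$, $y_j$ is a positive constant times the product of
$$s-3j,\qquad s^2+s-(3s+2)j,\qquad \frac{\Gamma(j+\frac12)}{\Gamma(j+s+2)},$$
$$A_j=4^j\,\Gamma(j)\Gamma(s-j),\qquad C_j=\Gamma(j+1)\Gamma(\alpha-j).$$
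The first two factors are positive, decreasing and linear, hence good. The third is a positive multiple of $\int_0^1t^{j-1/2}(1-t)^{s+1/2}dt$, so it is good with strict inequalities.

For the last two factors we may assume $l\ge1$, so that $2j+l\le2K-1$. The number $D^lA_j$ is a positive multiple of $\int_0^\infty t^{j-1}(1-t)^l(4+t)^{-s}dt$. Substituting $1/t$ for $t$ on $(1,\infty)$, we see that this integral is at least
$$\int_0^1\frac{t^{j-1}(1-t)^l}{(4+t)^s}\Big\{1-t^{s-2j-l}\Big(\frac{4+t}{1+4t}\Big)^s\Big\}dt.$$
We have
$$t\frac{d}{dt}\log\frac{4+t}{1+4t}=-\frac{15t}{4+17t+4t^2}\ge-\frac35,$$
and hence $(4+t)/(1+4t)\le t^{-3/5}$ on $(0,1]$. As $2j+l\le2s/5$, the integrand is nonnegative.

Similarly, $D^lC_j$ is a positive multiple of $\int_0^\infty t^j(1-t)^l(1+t)^{-\alpha-1}dt$, which is at least
$$\int_0^1\frac{t^j(1-t)^l}{(1+t)^{\alpha+1}}\big(1-t^{\alpha-1-2j-l}\big)dt.$$
This is nonnegative because $\alpha\ge2K$.
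\prend

We fix such a $y_0$. Sign changes of a sequence are counted after deleting its zeros. We use three classical facts about real matrices \cite[Chapters 2 and 3]{P}.
\begin{itemize}
\item (Fekete) If all minors with consecutive rows and consecutive columns are positive, then all minors are positive.
\item (Whitney) A matrix with nonnegative minors is a limit of matrices with positive minors.
\item (Schoenberg) A matrix with nonnegative minors does not increase the number of sign changes of a vector.
\end{itemize}

\st{Lemma 6}{\it
For real numbers $q,d_0,\ldots,d_K$, the sequence
$$\sum_{j=0}^l\binom lj\big(d_j+(-1)^jq\,y_j\big)\qquad(l=0,\ldots,K)$$
has no more sign changes than $(q,d_0,\ldots,d_K)$.}

\pr
Put $f(l)=\sum_j\binom lj(-1)^jy_j$. Consider the matrix whose first column is $f$ and whose other columns form the Pascal matrix $\big(\binom lj\big)_{0\le l,j\le K}$. Taking differences of rows, we find that its minor in rows $l,\ldots,l+i$ and the first $i+1$ columns is
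$$D^if(l)=\sum_{d=0}^l(-1)^d\binom ld y_{i+d}=D^ly_i>0.$$
The Pascal matrix is a product of nonnegative bidiagonal matrices, so its minors are nonnegative. Replace it by a nearby matrix with positive minors. The minors just computed remain positive, so Fekete's criterion applies to the whole matrix. In the limit, all minors of the original matrix are nonnegative, and Schoenberg's theorem gives the assertion.
\prend

We can now compare the two counts. Put $w_j=\rho_je_{s-j}$ for $0\le j\le K$. By Lemma 4(ii),
$$w_j=d_j+(-1)^jq\,y_j,$$
where $q=(-1)^sp_2$, $d_j=\rho_jb_{s-j}$ for $j\ge1$, and $d_0$ is defined by this equation. For $0\le l\le K$ set
$$g_i(l)=\sum_{j=0}^l\frac{(\alpha-j)_i}{j!\,(l-j)!}\,w_j,$$
and put $g_i(-1)=0$. Equation (2.3) with $\nu=s-K+2i$ says that
$$g_i(K-2i)=0\qquad(0\le i\le\lfloor K/2\rfloor).\eqno{(2.5)}$$
The last variable occurring in $g_i(K-2i)$ is $w_{K-2i}$, so these linear forms are independent. We may therefore perturb $d_0,\ldots,d_K$ by an arbitrarily small amount so that the numbers in (2.5) become nonzero and alternate in sign.

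By (2.2), $s-K\ge n_1$. Lemma 3 shows that, after a sufficiently small perturbation, $(d_1,\ldots,d_K)$ has at most $r-1\le|S|$ sign changes. By Lemma 6, the perturbed sequence $(g_0(0),\ldots,g_0(K))$ has at most $|S|+2$ sign changes.

On the other hand,
$$g_{i+1}(l)=(\alpha+i-l)\,g_i(l)+g_i(l-1),$$
and $\alpha+i-l>0$. Consider the sequences
$$\Sigma_i=\big(g_i(0),\ldots,g_i(K-2i),\ g_{i-1}(K-2i+2),\ldots,g_1(K-2),\ g_0(K)\big).$$
To pass from $\Sigma_i$ to $\Sigma_{i+1}$, delete $g_i(K-2i-1)$, and then replace $g_i(l)$ by $g_{i+1}(l)$ for $l=K-2i-2,\ldots,0$ in turn. Each step multiplies an entry by a positive number and adds its left neighbour, so it does not increase the number of sign changes. The last of these sequences contains the $\lfloor K/2\rfloor+1$ alternating numbers. Hence
$$\Big\lfloor\frac{s-5}{10}\Big\rfloor\le\Big\lfloor\frac K2\Big\rfloor\le|S|+2,$$
and so $s\le10|S|+34$. This proves Key Theorem.
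\prend

\section{On Virasoro blocks}
In this section we define the set $Z_s$. Let $h=0$ or $s\le h<2s$, and let $X$ be a Virasoro highest weight vector of weight $h$, central charge $c$ and norm $1$. For $h\le n<2s$, consider the monomials
$$L(-i_1)\cdots L(-i_a)X,\qquad i_1\ge\cdots\ge i_a\ge1,\quad i_1+\cdots+i_a=n-h.$$
When $h=0$ we work in the vacuum module and allow only indices $i_j\ge2$. Let $M_{h,n}(c)$ be the Gram matrix of these monomials, with $L(i)$ adjoint to $L(-i)$.

Suppose that vectors $\phi_n$ of weight $n$ satisfy
$$L(i)\phi_n=\big((i-1)s+n-i\big)\phi_{n-i}\qquad(i\ge1).\eqno{(3.1)}$$
Then the pairings of the above monomials with $\phi_n$ are $\langle X,\phi_h\rangle$ times the entries of an integer vector $J_{h,n}$, which depends only on $s,h,n$. The truncated Virasoro block is
$$\CF_h(c,x)=\sum_{n=h}^{2s-1}{}^tJ_{h,n}\,M_{h,n}(c)^{-1}J_{h,n}\;x^n.$$
Its limit for large $c$ is classical. We include a proof.

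\st{Lemma 7}{\it
The polynomials $\det M_{h,n}(c)$ are nonzero. Modulo $x^{2s}$,}
$$\lim_{c\to\infty}\CF_h=k_h\quad(h>0),\qquad\lim_{c\to\infty}c\,(\CF_0-1)=2s^2k_2.$$

\pr
Put $\varepsilon=c^{-1/2}$, and replace $L(i)$ by $\ell(i)=\varepsilon L(i)$ for $|i|\ge2$. The brackets among these operators and $L(0),L(\pm1)$ are polynomial in $\varepsilon$. At $\varepsilon=0$ we have
$$[\ell(i),\ell(j)]=\delta_{i+j,0}\,\frac{i^3-i}{12},\qquad \ell(i)L(-1)^aX=0\quad(i\ge2).$$
Thus the Gram matrix of the rescaled monomials is polynomial in $\varepsilon$, and at $\varepsilon=0$ it is diagonal with positive entries. The entry of $J_{h,n}$ for a monomial with $b$ factors $\ell$ is multiplied by $\varepsilon^b$.

For $h>0$, only the monomials $L(-1)^aX$ contribute in the limit. They have norm $a!(2h)_a$ and pairing $(h)_a$, which gives $k_h$. For $h=0$ and $n\ge2$, the leading contribution comes from $\ell(-n)X$, with limiting norm $(n^3-n)/12$ and pairing $\varepsilon(n-1)s$. It equals $12\varepsilon^2s^2(n-1)/(n(n+1))$. This is $2\varepsilon^2s^2$ times the coefficient of $x^n$ in $k_2$.
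\prend

Let $\overline\CE_s$ be the image of $\CE_s$ in $\C[x]/(x^{2s})$. The space $\CE_s$ is cut out by linear equations over $\Q$ among the polynomials in $v$ of degree at most $2s$. Hence $\overline\CE_s$ is defined over $\Q$. It contains $1$, because $1+x^{2s}+\xi^{2s}\in\CE_s$.

Let $S$ be a set of even integers in $[s,2s-2]$ which is not $s$-admissible. Then $k_2$ and the $k_h$ $(h\in S)$ are linearly independent modulo $\overline\CE_s$. By Lemma 7, some maximal minor of the vectors
$$\CF_0-1,\qquad\CF_h\quad(h\in S)\eqno{(3.2)}$$
modulo $\overline\CE_s$ is a nonzero element of $\Q(c)$.

\st{Definition 8}{\it
Let $Z_s$ consist of the zeros of all the $\det M_{h,n}(c)$, together with those $c$ for which the vectors (3.2) are dependent modulo $\overline\CE_s$ for some $S$ that is not $s$-admissible.}\\

There are only finitely many $S$, so $Z_s$ is a finite set of algebraic numbers.

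\section{Proof of Main Theorem}
Let $V$ be as in Main Theorem. Since $V$ is simple and $V_1=0$, it has a nondegenerate symmetric invariant form with $\langle\one,\one\rangle=1$ \cite{L}. For $h>0$, let $P_h$ be the space of primary vectors of weight $h$.

\st{Lemma 9}{\it
(i) In weights below $2s$, $V$ is the orthogonal sum of $\Vir$ and the spaces of Virasoro descendants of the $P_h$, $s\le h<2s$. The form is nondegenerate on each of these $P_h$, and $P_s\ne0$.

(ii) If $s\le h<2s$ and $P_h\ne0$, then every homogeneous strong generating set contains a vector of weight $h$.}

\pr
(i) For $0<n<2s$ put $Q_n=\sum_{i>0}L(-i)V_{n-i}$, so that $P_n=Q_n^\perp$. By induction on $n$, $Q_n$ is spanned by descendants of $\one$ and of primary vectors of lower weight. As $c\notin Z_s$, the form is nondegenerate on $Q_n$. Hence $V_n=Q_n\oplus P_n$, and the form is nondegenerate on $P_n$. For $n\le s$ we have $Q_n=\Vir_n$. So $P_n=0$ for $n<s$, and $P_s\ne0$.

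(ii) Consider a vector $a_{-i}b$ of weight $h$, where $i\ge1$ and $a,b$ have positive weights. One of $a,b$ has weight below $s$, and so lies in $\Vir$. By skew symmetry, modulo $L(-1)V$ we may assume $a\in\Vir$. Then $a_{-i}$ acts on $b$ as an element of the Virasoro enveloping algebra which raises the weight. The Poincar\'e--Birkhoff--Witt theorem gives $a_{-i}b\in Q_h$. Derivatives also lie in $Q_h$. Thus, if no strong generator has weight $h$, then $V_h=Q_h$ and $P_h=0$.
\prend

Choose $W\in P_s$ with $\langle W,W\rangle\ne0$, and normalize it by $W_{2s-1}W=\one$. The vectors $\phi_n=W_{2s-1-n}W\in V_n$ satisfy (3.1), since $W$ is primary.

The four-point function of $W$ is a symmetric rational function, with poles only on the diagonals, and is M\"obius covariant \cite{FHL}. With $z_{ij}=z_i-z_j$, it therefore has the form
$$\langle\one,Y(W,z_1)\cdots Y(W,z_4)\one\rangle=\frac{F(x)}{(z_{12}z_{34})^{2s}},\qquad x=\frac{z_{12}z_{34}}{z_{13}z_{24}}.$$
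The transpositions $(12)$, $(13)$ and $(23)$ give (1.1). Taking $(z_1,z_2,z_3,z_4)=(\infty,1,x,0)$ and using invariance of the form, we obtain
$$F(x)=\sum_{n\ge0}\langle\phi_n,\phi_n\rangle\,x^n.$$
In particular $F$ is regular at $0$, so $F\in\CE_s$.

We now project $\phi_n$ onto the summands in Lemma 9(i). Let $p_h=\sum_X\langle X,\phi_h\rangle^2$, where $X$ runs over an orthonormal basis of $P_h$. Then
$$F\equiv\CF_0+\sum_{h=s}^{2s-1}p_h\CF_h\pmod{x^{2s}}.\eqno{(4.1)}$$
For odd $h$, skew symmetry gives $\phi_h\in L(-1)V$, and hence $p_h=0$. Thus $S=\{h\mid p_h\ne0\}$ is a set of even integers in $[s,2s-2]$.

Since $1\in\overline\CE_s$, equation (4.1) is a dependence among the vectors (3.2) modulo $\overline\CE_s$. As $c\notin Z_s$, the set $S$ is $s$-admissible. Key Theorem gives $|S|\ge(s-34)/10$. By Lemma 9(ii), every $h\in S$ is the weight of a strong generator. This proves Main Theorem.
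\prend

\section{Discussion}
Main Theorem does not assume finite generation, so it also applies to the algebras of \cite{YH}. These exist for every $s\ge9$, and $[s,2s-2]$ contains at most $s/2$ even integers. So our count of weights has the correct order of magnitude. The singlet algebras show that $Z_s$ cannot be omitted.

When the further generators all have the same weight, the formulas of \S2 give the conjectured bound.

\st{Proposition 10}{\it
Let $V$ be a simple VOA of CFT type with gap $s\ge3$ and $c\notin Z_s$. If $V$ is strongly generated by $\omega$ and any number of vectors of weight $s$, then $s\le8$.}

\pr
By \S4, it is enough to show that no $S\subseteq\{s\}$ is admissible when $s\ge9$. We use the notation of \S2, and write $\kappa_{n,m}$ for the coefficient of $v^m$ in $k_{2n}$.

Suppose first that only $p_2$ is nonzero. Then $E$ is regular at $x=1$, so $\kappa_{1,m}=t_m$ for $m=s-1,s-2$. But both $\kappa_{1,m}$ are negative by (2.1), while $t_{s-1}$ and $t_{s-2}$ have opposite signs by (2.4).

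Otherwise $s=2n\ge10$, and we may take $p_s=1$. Then $E=\xi^{2s}k_s(-1/\xi)+O(1)$ at $x=1$. Since $\xi=u+1-u^{-1}+\cdots$ with $u=-v$, we find
$$e_{s-1}=-\frac s2,\qquad e_{s-2}=\frac{s(s^2-6s-3)}{8s+4}\ge\frac{2s}5.$$
For $m=s-1,s-2$ we also have
$$e_m-\kappa_{n,m}=p_2(\kappa_{1,m}-t_m).\eqno{(5.1)}$$
For $i\le n$, we use $(n)_i/(2n+\frac12)_i\le(2/3)^i$ and $(n)_i/i!\le2^{n+i-1}$ in (2.1). This gives $|\kappa_{n,m}|\le2(2/3)^{n-2}<1$ for these two values of $m$. Likewise $|\kappa_{1,m}|\le4^{3-s}$. By (2.4), $\tau_1\ge7/s^2$ and $0<\tau_2\le72/s^4$. Hence
$$|\kappa_{1,s-1}-t_{s-1}|\ge6/s^2,\qquad|\kappa_{1,s-2}-t_{s-2}|\le1/s^2.$$
Now (5.1) yields $2s/5-1\le(s/2+1)/6$, which is false for $s\ge10$.
\prend

For generators of several weights, we have not removed the dependence on $N$ in Corollary 2. Whether strongly finitely generated generic VOAs satisfy an absolute bound, and in particular the bound $8$, remains open.

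\end{document}
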